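# Affine parameters of null geodesics in Lorentzian length spaces and timelike curvature bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the parametrization problem for null geodesics in globally hyperbolic Lorentzian length spaces with timelike curvature locally bounded below. In such spaces null geodesics do not branch, and every null maximizer is a uniform limit of affinely parametrized timelike geodesics. The limit parametrization need not be unique. However, there are two canonical ones, given by derivatives of the squared time separation, and all others lie between them. The two agree for generic light rays. Without a curvature bound a limit parametrization may fail to exist. This answers questions of Burgos, García-Heveling and Graf. As an application we prove a Penrose-type singularity theorem which requires no manifold, measure or gauge function.

*MSC2020:* 53C23, 53C50, 51K10, 83C75.

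## 1 Introduction

A timelike geodesic is parametrized by proper time, and this makes sense in any *Lorentzian length space* [KS18]. A null geodesic has length zero, and its affine parameter comes from the geodesic equation, for which there is no synthetic substitute. Yet null completeness, and hence the conclusion of Penrose's singularity theorem [Pen65], is a statement about this parameter.

On the timelike side the synthetic theory is well developed. Timelike curvature bounds were defined by triangle comparison in [KS18]. They were characterized by monotonicity of hyperbolic angles in [BS23] and by convexity and four-point conditions in [BKR24]. Lower bounds globalize [BHNR23], exclude branching of timelike geodesics [KS18, BS23], and force maximizers to have a causal character [BHS26].

On the null side, the null energy condition has been given synthetic formulations by McCann [McC24], Ketterer [Ket24] and Cavalletti, Manini and Mondino [CMM25]. The last work contains a Penrose theorem for continuous spacetimes. In it the parametrization of the null generators is part of the data, in the form of a *gauge function*, and null non-branching appears as a hypothesis. Analytic versions of Penrose's theorem in low regularity, such as [Gra20], rely on the geodesic equation.

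The natural way to obtain a parametrization from the space itself is to pass to limits of affinely parametrized timelike geodesics. Such limits are McCann's *causal $\ell$-geodesics* [McC24]. Burgos, García-Heveling and Graf [BGHG26] recently examined this approach and found a space with curvature bounded *above* in which one null ray has both a complete and an incomplete limit parametrization. They leave the following questions open.

1. Does every achronal causal curve have a limit parametrization? Are any two causally related points joined by a causal $\ell$-geodesic?
2. Does the ambient space single out a canonical parametrization, and can it be used in a synthetic Penrose theorem?
3. Does their example fail every lower curvature bound, as they suspect?

We show that both parts of the first question have a negative answer in general. Under a local lower bound on timelike curvature the answers to the first two questions are positive. The answer to the third is positive as well.

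### 1.1 Main results and outline of the article

Let $X$ be a globally hyperbolic, regular Lorentzian length space with timelike curvature locally bounded below. No assumption is made on its dimension. Subsections 1.2 and 1.3 fix the terminology and collect what we need from comparison geometry. In Section 2 we prove that the redshift along timelike geodesics is locally bounded, however close to null they are. Section 3 contains the first main result.

**Theorem 3.3 (Null non-branching).** *If two null maximizers share a non-trivial initial or final arc, then one of them contains the other.*

In particular, the non-branching assumption under which null rays are approximated in [BGHG26] is automatically satisfied. In Section 4 we solve the parametrization problem.

**Theorem 4.2 (Affine parameters).** *Every null geodesic carries two parameters $\lambda^-,\lambda^+$, unique up to affine changes, with the following properties on each maximizing subarc. Both arise as limits of affinely parametrized timelike geodesics. If $\lambda$ is any parameter arising in this way, then $\lambda^-$ is a convex and $\lambda^+$ a concave bi-Lipschitz function of $\lambda$.*

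Examples 4.5 and 4.6 show that the curvature bound cannot be omitted and that $\lambda^-$ and $\lambda^+$ can differ. Corollary 4.7 answers the third question. The ambiguity is nevertheless exceptional.

**Theorem 4.8 (Generic uniqueness).** *Consider the null maximizers from one timelike maximizer to another which are the only causal curves between their endpoints. For all but countably many times of emission, $\lambda^-$ and $\lambda^+$ agree up to an affine change.*

We call a null geodesic *future complete* if $\lambda^+$ is unbounded above. In Section 5 we define trapped sets in terms of the time separation and obtain the following.

**Theorem 5.5 (Penrose-type singularity theorem).** *Suppose that $X$ is proper and has a Cauchy time function with connected, non-compact level sets. If $X$ contains a future trapped set, then it contains a future inextendible null geodesic which is not future complete.*

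### 1.2 Notation and conventions

We refer to [KS18] for the basic definitions. Throughout, $(X,d,\ll,\le,\tau)$ is a globally hyperbolic Lorentzian length space which is *regular*, i.e., maximizers between timelike related points are timelike. We use the following standard facts [KS18, ACS20].

- The time separation $\tau$ is finite and continuous, $\le$ is a closed partial order, and $\ll$ is open.
- Causal diamonds $J(x,y)$ are compact, and the timelike diamonds $I(x,y)$ form a basis of the topology.
- If $x<y$, there is a maximizer from $x$ to $y$. Every point is the past endpoint of some timelike maximizer and the future endpoint of another.

Regularity and the reverse triangle inequality give

$$p\ll x<y\ \Longrightarrow\ \tau(p,x)<\tau(p,y),\tag{1.1}$$

since otherwise there would be a maximizer from $p$ to $y$ with a null piece. Every statement below has a time-dual, which we use freely.

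A *causal curve* is a continuous curve with $\gamma(s)<\gamma(t)$ for $s<t$. By non-total imprisonment it is locally rectifiable, so it has a locally Lipschitz reparametrization as required in [KS18]. A *timelike segment* of *speed* $L>0$ is a curve $\eta\colon[a,b]\to X$ with $\tau(\eta(s),\eta(t))=L(t-s)$ for $s<t$. These are the affinely parametrized timelike maximizers. A *null maximizer* is a causal curve from $x$ to $y$ with $\tau(x,y)=0$. A *null geodesic* is a causal curve which is locally a null maximizer. We identify null geodesics with their images and write $\gamma[x,y]$ for subarcs.

A *parameter* on a null geodesic is a continuous, strictly increasing real function on it. Two parameters are *equivalent* if they differ by an increasing affine map. A *limit parameter* on a null maximizer $\gamma$ is a parameter equivalent to one whose inverse $[0,1]\to\gamma$ is a uniform limit of timelike segments $[0,1]\to X$. Its restriction to a subarc is again a limit parameter. A null maximizer has a limit parameter precisely when it can be parametrized as a causal $\ell$-geodesic.

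### 1.3 Curvature comparison

Let $\mathbb L^2(K)$ be the Lorentzian model plane of curvature $K$, so that $K>0$ gives scaled de Sitter space. In a *$(\ge K)$-comparison neighborhood* one has $\tau(q_1,q_2)\le\bar\tau(\bar q_1,\bar q_2)$ for any two points on the sides of a timelike triangle and the corresponding points of its comparison triangle in $\mathbb L^2(K)$. With this convention a lower bound $K$ implies every lower bound $K'\ge K$ [BS23, Lem. 3.27].

**Standing assumption.** Every point of $X$ has a $(\ge K)$-comparison neighborhood for some $K$, which may depend on the point.

We use the following facts on the hyperbolic angle $\measuredangle$ and the comparison angle $\tilde\measuredangle$ in such a neighborhood [BS23, Thm. 3.1, Cor. 4.7, Lem. 4.10, Cor. 4.11, Thm. 4.13].

- **(A1)** Angles between curves of equal time orientation satisfy the triangle inequality.
- **(A2)** A timelike maximizer issuing from an interior point of another one makes equal angles with its two halves.
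- **(A3)** For two timelike maximizers from a common point, $\measuredangle\ge\tilde\measuredangle$ if their time orientations agree, and $\measuredangle\le\tilde\measuredangle$ otherwise.

The globalization theorem of [BHNR23] concerns connected, globally hyperbolic, regular Lorentzian length spaces with a time function. It states that a local lower bound $K$ in the sense of angle comparison holds globally. Angle comparison and triangle comparison are equivalent provided that

$$\measuredangle_x(\alpha,\gamma)\le\measuredangle_x(\alpha,\beta)+\measuredangle_x(\beta,\gamma)\tag{1.2}$$

whenever $\alpha,\gamma$ have one time orientation and $\beta$ has the other, see [BKR24, Thm. 5.1] and [BHNR23, Sec. 2.2].

**Proposition 1.1 (Diamonds are comparison neighborhoods).** *Every $W=I(p_0,q_0)$ is a $(\ge k^2)$-comparison neighborhood for some $k>0$.*

**Proof:** Since $J(p_0,q_0)$ is compact, a single lower bound $k^2>0$ holds locally on $W$. As an open, causally convex subset, $W$ is a globally hyperbolic, regular Lorentzian length space. It is connected, since any two of its points have a common future point in $W$. By (1.1), $\tau(p_0,\cdot)$ is a time function on it. So it only remains to verify (1.2).

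Let $b\ll x\ll a,c$ be nearby points with $a,c$ causally related. Let $x_n\to x$ be interior points of a maximizer from $b$ to $x$, and let $\beta_n^\pm$ be its two halves at $x_n$. Let $\alpha_n,\gamma_n$ be maximizers from $x_n$ to $a$ and $c$. By (A1)–(A3),

$$\begin{aligned}\tilde\measuredangle_{x_n}(a,c)&\le\measuredangle(\alpha_n,\beta_n^+)+\measuredangle(\beta_n^+,\gamma_n)\\&=\measuredangle(\alpha_n,\beta_n^-)+\measuredangle(\beta_n^-,\gamma_n)\le\tilde\measuredangle_{x_n}(a,b)+\tilde\measuredangle_{x_n}(b,c).\end{aligned}$$

Let $n\to\infty$, and then take the upper limit as $a,b,c\to x$ along $\alpha,\beta,\gamma$. ∎

From now on, a *diamond* is such a set $W$ together with a choice of $k$. Any two causally related points lie in a diamond. On a diamond we put

$$\varphi(r):=\frac{2(\cosh kr-1)}{k^2},\qquad\Phi:=\varphi\circ\tau .$$

Note that $\varphi(r)=r^2+O(r^4)$ and $\varphi'(r)=\frac2k\sinh kr\ge2r$. The next lemma is a version of the convexity condition in [BKR24].

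**Lemma 1.2 (Convexity).** *Let $\eta\colon[a,b]\to W$ be a timelike segment of speed $L$ and let $p\in W$. Then $\Phi(p,\eta(\cdot))$ and $\Phi(\eta(\cdot),p)$ are convex on $[a,b]$. If $p\ll\eta(a)$, then $f(t):=\cosh k\tau(p,\eta(t))$ satisfies*

$$f(t)\le\frac{\sinh kL(b-t)}{\sinh kL(b-a)}\,f(a)+\frac{\sinh kL(t-a)}{\sinh kL(b-a)}\,f(b).\tag{1.3}$$

**Proof:** By the law of cosines [BS23, Lem. 2.4], equality holds in (1.3) in $\mathbb L^2(k^2)$. So (1.3) is triangle comparison for $p\ll\eta(a)\ll\eta(b)$. Its coefficients are at most $\frac{b-t}{b-a}$ and $\frac{t-a}{b-a}$, and it applies to all subintervals. Hence $\Phi(p,\eta(\cdot))$ is convex where it is positive. Being continuous, non-negative and non-decreasing, it is convex on all of $[a,b]$. ∎

## 2 Estimates along timelike segments

Throughout this section all points and curves lie in a diamond $W$. The first lemma compares the energy of a particle as measured from the past and from the future. It can be viewed as a quantitative form of the triangle inequality for hyperbolic angles. The constants do not depend on the speed or the direction of the segment.

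**Lemma 2.1 (Past and future frequencies).** *Let $\eta$ be a timelike segment in $I(p,q)$, and put $U:=\Phi(p,\eta(\cdot))$ and $V:=\Phi(\eta(\cdot),q)$. If $t$ is an interior parameter and $z=\eta(t)$, then*

$$U'(t+)\le\frac32\,\frac{\Phi(p,q)-\Phi(p,z)}{\tau(z,q)^2}\,|V'(t-)|,\qquad|V'(t-)|\le\frac32\,\frac{\Phi(p,q)-\Phi(z,q)}{\tau(p,z)^2}\,U'(t+).$$

**Proof:** The two inequalities are dual to each other, so we prove the first. Let $\beta\colon[0,b]\to W$ be a unit speed segment from $z$ to $q$. For small $h>0$ put $\Delta:=\tau(\eta(t-h),q)-b>0$. As $h\to0$ we have

$$\frac\Delta h\to\frac{|V'(t-)|}{\varphi'(b)}\le\frac{|V'(t-)|}{2b}.$$

The reverse triangle inequality for $\eta(t-h)\ll\beta(3\Delta)\ll q$ gives $\tau(\eta(t-h),\beta(3\Delta))\le4\Delta$. By convexity along $\eta$,

$$\Phi(\eta(t+h),\beta(3\Delta))\ge2\varphi(3\Delta)-\varphi(4\Delta)=2\Delta^2+O(\Delta^4).$$

Thus $\eta(t+h)\ll\beta(3\Delta)$ for small $h$. Convexity along $\beta$ now yields

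$$U(t+h)-U(t)\le\Phi(p,\beta(3\Delta))-\Phi(p,z)\le\frac{3\Delta}{b}\bigl(\Phi(p,q)-\Phi(p,z)\bigr).$$

Divide by $h$ and let $h\to0$. ∎

**Corollary 2.2 (Four-point inequality).** *If $p\ll x\le y\le q$, then*

$$\tau(p,x)^2\bigl(\Phi(x,q)-\Phi(y,q)\bigr)\le\tfrac32\bigl(\Phi(p,q)-\Phi(x,q)\bigr)\bigl(\Phi(p,y)-\Phi(p,x)\bigr).\tag{2.1}$$

**Proof:** Moving first $q$ and then $y$ slightly to the future, we may assume by continuity that $x\ll y\ll q$. Apply the second inequality of Lemma 2.1 to a segment $\eta\colon[0,1]\to W$ from $x$ to $y$, and let $t\searrow0$. By convexity, $V(0)-V(1)\le|V'(0+)|$ and $U'(0+)\le U(1)-U(0)$. ∎

**Corollary 2.3 (Bounded redshift).** *For every compact $C\subseteq I(p,q)$ there is a $\Lambda\ge1$ with the following property. For every timelike segment $\eta\colon[a,b]\to C$, the function $U=\Phi(p,\eta(\cdot))$ satisfies $U'(t+)\le\Lambda\,U'(s+)$ for all $s,t\in[a,b)$.*

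**Proof:** Let $c\ge1$ bound both coefficients in Lemma 2.1 for $z\in C$. The function $V$ is convex and decreasing, so for $a<s<t<b$,

$$U'(t+)\le c\,|V'(t-)|\le c\,|V'(s-)|\le c^2\,U'(s+).$$

The case $s=a$ follows by letting $s\searrow a$. The case $t\le s$ follows from the convexity of $U$. ∎

**Proposition 2.4 (Limits of timelike segments).** *Let $p\ll x<y$, and let $\eta_n\colon[0,1]\to X$ be timelike segments with $\eta_n(0)\to x$ and $\eta_n(1)\to y$. Then a subsequence converges uniformly to a causal curve $\eta$ from $x$ to $y$. For every such limit, $\Phi(p,\eta(\cdot))$ is bi-Lipschitz, and $\Phi(w,\eta(\cdot))$ and $\Phi(\eta(\cdot),w)$ are convex for all $w\in W$.*

**Proof:** Choose $p\ll p'\ll x$ and $y\ll q'\ll q$ in $W$. For large $n$ the segment $\eta_n$ lies in $C:=J(p',q')$. By Corollary 2.3, every difference quotient of $U_n:=\Phi(p,\eta_n(\cdot))$ lies between $\Lambda^{-1}$ and $\Lambda$ times $U_n(1)-U_n(0)$. The latter converges to $\Phi(p,y)-\Phi(p,x)$, which is positive by (1.1).

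Since $C$ is compact and $\le$ is closed, (1.1) also shows that for each $\varepsilon>0$ there is a $\delta>0$ such that

$$z\le z'\text{ in }C,\quad\Phi(p,z')-\Phi(p,z)<\delta\quad\Longrightarrow\quad d(z,z')<\varepsilon .$$

Hence the $\eta_n$ are equicontinuous, and the Arzelà–Ascoli theorem applies. Monotonicity, the bounds on the difference quotients and convexity pass to the limit. In particular, the limit is injective. ∎

The last lemma of this section compares the angles which a segment makes with the two halves of another one. It is a finite version of (A2) combined with angle monotonicity.

**Lemma 2.5 (Adjacent angles).** *Let $\sigma\colon[-\delta,\varepsilon]\to W$ be a unit speed segment, where $\delta,\varepsilon>0$. Let $\eta\colon[0,1]\to W$ be a segment of speed $L$ from $\sigma(0)$ to $y$. Then for $t\in(0,1]$,*

$$\frac{\Phi(\sigma(-\delta),\eta(t))}{\delta}\ge\frac{\sinh ktL}{\sinh kL}\cdot\frac{\Phi(\sigma(0),y)-\Phi(\sigma(\varepsilon),y)}{\varepsilon}.$$

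**Proof:** For $z\gg\sigma(0)$ let $-m(z)$ be the right derivative of $s\mapsto\tau(\sigma(s),z)$ at $0$. By convexity it exists, and

$$\frac{\Phi(\sigma(-\delta),z)}{\delta}\ge\varphi'\bigl(\tau(\sigma(0),z)\bigr)\,m(z)\ge\frac{\Phi(\sigma(0),z)-\Phi(\sigma(\varepsilon),z)}{\varepsilon}.$$

For small $s\ge0$ we have $\tau(\sigma(s),y)\ge\tau(\sigma(s),\eta(t))+(1-t)L$, with equality at $s=0$. Hence $m(\eta(t))\ge m(y)$. Now use the left inequality with $z=\eta(t)$ and the right one with $z=y$. ∎

## 3 Non-branching of null geodesics

We begin by differentiating $\tau^2$ across the light cone.

**Definition 3.1 (Optical distances).** Let $\sigma$ be a unit speed segment ending at $\sigma(0)=x$, and put $p_\varepsilon:=\sigma(-\varepsilon)$. Let $\rho$ be a unit speed segment starting at $\rho(0)=y$, and put $q_\varepsilon:=\rho(\varepsilon)$. We set

$$\begin{aligned}\ell^-(w)&:=\lim_{\varepsilon\searrow0}\frac{\tau(p_\varepsilon,w)^2}{\varepsilon}&&\text{if }x\le w\text{ and }\tau(x,w)=0,\\ \ell^+(w)&:=\lim_{\varepsilon\searrow0}\frac{\tau(w,q_\varepsilon)^2}{\varepsilon}&&\text{if }w\le y\text{ and }\tau(w,y)=0.\end{aligned}$$

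**Lemma 3.2 (Linear push-up).** *In any diamond containing $x$ and $w$, the quotient $\Phi(p_\varepsilon,w)/\varepsilon$ decreases to $\ell^-(w)$ as $\varepsilon\searrow0$. We have $\ell^-(x)=0$, and $0<\ell^-(w)<\infty$ for $w\ne x$.*

**Proof:** The function $\varepsilon\mapsto\Phi(p_\varepsilon,w)$ is convex and vanishes at $0$, and $\varphi(r)/r^2\to1$ as $r\to0$. This proves everything except positivity. For that, choose $q\gg w$ in the diamond and apply (2.1) to $p_\varepsilon\ll x\le w\le q$:

$$\varepsilon^2\bigl(\Phi(x,q)-\Phi(w,q)\bigr)\le\tfrac32\bigl(\Phi(p_\varepsilon,q)-\Phi(x,q)\bigr)\,\Phi(p_\varepsilon,w).$$

The bracket on the left is positive by the dual of (1.1). The bracket on the right is $O(\varepsilon)$ by convexity. ∎

**Theorem 3.3 (Null non-branching).** *Let $x<z_0\le y_1,y_2$ and $\tau(x,y_1)=\tau(x,y_2)=0$. Then $y_1\le y_2$ or $y_2\le y_1$. Consequently, if two null maximizers share a non-trivial initial or final arc, then one of them contains the other.*

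**Proof:** Suppose that $y_1$ and $y_2$ are not causally related. Let $\alpha$ be a causal curve from $z_0$ to $y_1$, and let $z$ be its last point in $J^-(y_2)$. Then $z\ne y_1$ and $z\neq y_2$, so $x<z<y_2$. We work in a diamond containing $x$ and $y_2$, and apply Definition 3.1 with $y=y_2$.

For small $\varepsilon$ we have $y_1\notin J^-(q_\varepsilon)$. Let $w_\varepsilon$ be the last point of $\alpha$ in $J^-(q_\varepsilon)$. Then $z\le w_\varepsilon$ and $\tau(x,w_\varepsilon)=0$. Since $\ll$ is open, $\tau(w_\varepsilon,q_\varepsilon)=0$. Since $\le$ is closed, $w_\varepsilon\to z$ as $\varepsilon\to0$. Inequality (2.1) for $p_\varepsilon\ll z\le w_\varepsilon\le q_\varepsilon$ gives

$$\frac{\tau(p_\varepsilon,z)^2}{\varepsilon}\cdot\frac{\Phi(z,q_\varepsilon)}{\varepsilon}\le\frac32\cdot\frac{\Phi(p_\varepsilon,q_\varepsilon)}{\varepsilon}\cdot\frac{\Phi(p_\varepsilon,w_\varepsilon)-\Phi(p_\varepsilon,z)}{\varepsilon}.\tag{3.1}$$

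By Lemma 3.2 and its dual, the left-hand side converges to $\ell^-(z)\,\ell^+(z)>0$.

We claim that the right-hand side tends to $0$. Fix a small $\delta>0$ and let $\varepsilon<\delta$. Convexity in each variable and $\Phi(x,y_2)=0$ give

$$\Phi(p_\varepsilon,q_\varepsilon)\le\Phi(x,q_\varepsilon)+\frac\varepsilon\delta\Phi(p_\delta,q_\varepsilon)\le\frac\varepsilon\delta\bigl(\Phi(x,q_\delta)+\Phi(p_\delta,q_\delta)\bigr).$$

So $\Phi(p_\varepsilon,q_\varepsilon)/\varepsilon$ stays bounded. Next, Lemma 3.2 gives $\Phi(p_\varepsilon,w_\varepsilon)/\varepsilon\le\Phi(p_\delta,w_\varepsilon)/\delta$. Hence the last factor in (3.1), which is non-negative, has upper limit at most $\Phi(p_\delta,z)/\delta-\ell^-(z)$. This tends to $0$ as $\delta\to0$. The claim follows, and we have reached a contradiction.

Now let two null maximizers starting at $x$ share an initial arc. By the above, their union is totally ordered. For $p\ll x$, the function $\tau(p,\cdot)$ is therefore injective on the union by (1.1). It maps both curves onto intervals with the same left endpoint, so one curve contains the other. The case of a final arc is dual. ∎

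**Corollary 3.4 (Uniqueness before the endpoint).** *If $\gamma$ is a null maximizer from $x$ to $y$ and $z\in\gamma\setminus\{x,y\}$, then $\gamma[x,z]$ is the only causal curve from $x$ to $z$.*

**Proof:** Any such curve, followed by $\gamma[z,y]$, is a null maximizer from $x$ to $y$ which shares a final arc with $\gamma$. ∎

## 4 Affine parameters of null geodesics

### 4.1 The two extremal parameters

The key point is that $\ell^-$ is itself a limit parameter, although it is convex with respect to all of them.

**Proposition 4.1 (Optical distance is a limit parameter).** *Let $x<z$ and $\tau(x,z)=0$, and suppose that there is only one causal curve $\gamma$ from $x$ to $z$. Let $\eta_\varepsilon\colon[0,1]\to X$ be timelike segments from $p_\varepsilon$ to $z$. Then, as $\varepsilon\searrow0$, they converge uniformly to a parametrization $\eta$ of $\gamma$, and*

$$\ell^-(\eta(t))=t\,\ell^-(z)\qquad\text{for all }t\in[0,1].\tag{4.1}$$

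**Proof:** We work in a diamond containing $x$ and $z$. By Proposition 2.4, every sequence $\varepsilon_n\to0$ has a subsequence along which $\eta_{\varepsilon_n}$ converges to a parametrization $\eta$ of $\gamma$. As $\ell^-(z)>0$, equation (4.1) determines $\eta$. So it suffices to prove (4.1) for each such limit.

The functions $\Phi(p_\delta,\eta(\cdot))/\delta$ are convex, and hence so is $\ell^-\circ\eta$. Since $\ell^-(x)=0$, this gives "$\le$".

For the converse let $0<\varepsilon<\delta$. We apply Lemma 2.5 to $\eta_\varepsilon$ and the part of $\sigma$ from $p_\delta$ to $x$, with $p_\varepsilon$ as the middle point. Put $L_\varepsilon:=\tau(p_\varepsilon,z)$. Since $\Phi(x,z)=0$, we get

$$\frac{\Phi(p_\delta,\eta_\varepsilon(t))}{\delta-\varepsilon}\ge\frac{\sinh ktL_\varepsilon}{\sinh kL_\varepsilon}\cdot\frac{\Phi(p_\varepsilon,z)}{\varepsilon}.$$

As $L_\varepsilon\to0$, the limit along the subsequence is $\Phi(p_\delta,\eta(t))/\delta\ge t\,\ell^-(z)$. Now let $\delta\to0$. ∎

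**Theorem 4.2 (Affine parameters).** *Let $\gamma$ be a null geodesic. There are parameters $\lambda^-$ and $\lambda^+$ on $\gamma$ such that the following holds on every maximizing subarc $\gamma[x,y]$.*

1. *Both $\lambda^-$ and $\lambda^+$ are limit parameters.*
2. *If $\lambda$ is any limit parameter, then $\lambda^-$ is a convex and $\lambda^+$ a concave function of $\lambda$. Both functions are bi-Lipschitz.*
3. *For every choice of $\sigma$ and $\rho$ in Definition 3.1, $\lambda^-$ is equivalent to $\ell^-$ on $\gamma[x,y]\setminus\{y\}$, and $\lambda^+$ is equivalent to $-\ell^+$ on $\gamma[x,y]\setminus\{x\}$.*

*Properties 1 and 2 determine $\lambda^-$ and $\lambda^+$ up to equivalence.*

**Proof:** We treat $\lambda^-$, the case of $\lambda^+$ being dual. We use repeatedly that two parameters, each of which is a convex function of the other, are equivalent. This already proves the uniqueness.

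First let $\gamma$ be a null maximizer from $x$ to $y$, and choose $\sigma$. By Corollary 3.4 and Proposition 4.1, $\ell^-$ is a limit parameter on $\gamma[x,z]$ for every $z\in\gamma\setminus\{x,y\}$. It is bounded by $\ell^-(y)<\infty$. So its restriction to $\gamma\setminus\{y\}$ extends continuously to a parameter $\lambda_\gamma$ on $\gamma$. As $z\to y$, the normalized parametrizations of $\gamma[x,z]$ by $\lambda_\gamma$ converge uniformly to that of $\gamma$. By a diagonal argument, $\lambda_\gamma$ is a limit parameter on $\gamma$.

Now let $\lambda$ be a limit parameter on any subarc of $\gamma$, and work in a diamond containing $\gamma$. By Proposition 2.4, each $\Phi(p_\varepsilon,\cdot)/\varepsilon$ is a convex function of $\lambda$. Hence so is $\lambda_\gamma$. Moreover, $\lambda$ and $\lambda_\gamma$ are both bi-Lipschitz functions of $\Phi(p,\cdot)$ for any $p\ll x$ in the diamond, and thus of each other.

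Let $\gamma'\subseteq\gamma$ be a subarc, and define $\lambda_{\gamma'}$ by means of any segment ending at its initial point. Both $\lambda_{\gamma'}$ and the restriction of $\lambda_\gamma$ are limit parameters on $\gamma'$. By the previous paragraph, applied to $\gamma$ and to $\gamma'$, each is a convex function of the other. So they are equivalent. Taking $\gamma'=\gamma$, we see in particular that the choice of $\sigma$ does not matter.

Finally, let $\gamma$ be an arbitrary null geodesic. It is covered by the relative interiors of maximizing subarcs, and the parameters of these subarcs are equivalent on overlaps. Therefore they can be normalized successively so as to form one parameter $\lambda^-$ on $\gamma$. On any maximizing subarc $\gamma'$, the parameter $\lambda^-$ is locally equivalent to $\lambda_{\gamma'}$, and hence equivalent to it. ∎

In particular, any two causally related points of $X$ are joined by a causal $\ell$-geodesic.

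**Definition 4.3 (Null completeness).** A null geodesic without future endpoint is *future complete* if $\lambda^+$ is unbounded above. Dually, one without past endpoint is *past complete* if $\lambda^-$ is unbounded below.

A concave function is bounded above on an interval which is bounded above, if it is increasing. So, by Theorem 4.2, a null geodesic is future complete if and only if *every* parameter which is locally a limit parameter is unbounded above.

**Remark 4.4 (Cases of uniqueness).** If $\lambda^-$ and $\lambda^+$ are equivalent, then all limit parameters are equivalent to them. In a smooth spacetime this is always so, and we recover the usual affine parameter, because limits of solutions of the geodesic equation are solutions.

It is also so if $X$ has, in addition, a local upper curvature bound, which we may take to be $-\kappa^2<0$. Indeed, triangle comparison then bounds $\cos\kappa\tau(p_\varepsilon,\cdot)$, along a short segment of speed $L$ in $I^+(p_\varepsilon)$, from above by the solution of $f''=-\kappa^2L^2f$ with the same boundary values. Letting $L\to0$ and then $\varepsilon\to0$ shows that $\ell^-$ is locally also a concave function of every limit parameter.

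### 4.2 Examples

In this subsection the standing assumption is not imposed. Both of our examples are obtained, like those in [BGHG26], by gluing along a null line.

We take the plane with coordinates $(u,v)$ and the product order, and divide it by a coordinate axis into two closed half-planes. On each half-plane, $\tau$ has the form $(\Delta u)^a(\Delta v)^{1-a}$ with $0<a<1$, possibly after a smooth increasing change of the coordinate $v$. For $p\le q$ in different halves, $\tau(p,q)$ is the maximum of $\tau(p,r)+\tau(r,q)$ over the points $r\in J(p,q)$ on the dividing line.

This function is continuous and satisfies the reverse triangle inequality. Timelike maximizers are straight within each half, in the respective coordinates. If $p\ll q$ lie in different open halves, then both summands are positive at a maximum, because each has infinite derivative where it vanishes. The order and the topology are those of the Minkowski plane. Thus we obtain a globally hyperbolic, regular Lorentzian length space.

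**Example 4.5 (No limit parameter).** Take $\tau=(\Delta u)^{1/2}(\Delta v)^{1/2}$ on $\{v\le0\}$ and $\tau=(\Delta u)^{1/3}(\Delta v)^{2/3}$ on $\{v\ge0\}$. Let $x=(0,-1)$ and $y=(0,1)$.

A timelike maximizer with endpoints near $x$ and $y$ consists of two straight pieces. Let $L_1,L_2$ be their lengths and $A,B\approx1$ their increments in $v$. Their increments in $u$ are $L_1^2/A$ and $L_2^3/B^2$. Maximality with respect to the break point gives

$$\frac{A}{2L_1}=\frac{B^2}{3L_2^2}.$$

As the endpoints tend to $x$ and $y$, we have $L_2\to0$ and therefore $L_1/L_2\to0$. So the affine parametrizations on $[0,1]$ reach $\{v=0\}$ at times tending to $0$, and cannot converge uniformly. Hence the null maximizer from $x$ to $y$ has no limit parameter, and no causal $\ell$-geodesic joins $x$ to $y$.

**Example 4.6 (The two parameters can differ).** Let $\omega(v):=(1+e^v)^{-1}$ and $\tilde v(v):=\int_0^v\omega$. Take $\tau=(\Delta u\,\Delta v)^{1/2}$ on $\{u\le0\}$ and $\tau=(\Delta u\,\Delta\tilde v)^{1/2}$ on $\{u\ge0\}$. This is the time separation of the metric $-\Omega\,du\,dv$, where $\Omega=1$ for $u\le0$ and $\Omega=\omega(v)$ for $u>0$.

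This space has curvature bounded below by $0$. To see this, let $\chi$ be smooth and non-decreasing, with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$, and put $\Omega_j:=\omega(v)^{\chi(ju)}$. The metric $-\Omega_j\,du\,dv$ is smooth and globally hyperbolic, with Gauss curvature $2\Omega_j^{-1}\partial_u\partial_v\log\Omega_j\le0$. By [AB08] and [BHNR23] it has curvature globally bounded below by $0$. We have $\Omega_j\ge\Omega$, with equality outside the strip $0<u<1/j$. Hence $\tau\le\tau_j\le\tau+(\Delta v/j)^{1/2}$. The timelike four-point condition therefore passes to $\tau$, and it implies triangle comparison [BKR24, Thm. 5.1].

On the null geodesic $\{u=0\}$, part 3 of Theorem 4.2 gives $\lambda^-=v$ and $\lambda^+=\tilde v$. The former is unbounded above, and the latter is not. So a lower curvature bound does not make all limit parameters equivalent, not even as regards completeness.

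What the curvature bound prescribes is the direction of the discrepancy, and this answers the third question from the introduction. The space of [BGHG26] is $\{t<-x\}$ with the metric $\Omega\,(-dt^2+dx^2)$, where $\Omega=x^{-2}$ for $|t|<|x|$ and $\Omega=1$ otherwise. It is shown there to be a globally hyperbolic, regular Lorentzian length space.

**Corollary 4.7 (No lower bound in the example of [BGHG26]).** *No point of the null line $\{t=x\}$ has a $(\ge K)$-comparison neighborhood, for any $K\in\mathbb R$.*

**Proof:** Otherwise Theorem 4.2 would apply to a small timelike diamond around such a point. The function $\ell^-$ only involves the flat region to the past of the line, so $\lambda^-$ is equivalent to $x$. The function $\ell^+$ only involves the anti-de Sitter region to its future, so $\lambda^+$ is equivalent to the affine parameter $-1/x$ of that metric. But $-1/x$ is strictly convex for $x<0$, whereas $\lambda^+$ has to be a concave function of $\lambda^-$. ∎

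### 4.3 Generic uniqueness

We return to the standing assumption. The idea is that a difference between $\lambda^-$ and $\lambda^+$ produces a corner in the arrival time of light signals.

**Theorem 4.8 (Generic uniqueness).** *Let $\sigma\colon I\to X$ and $\rho\colon I'\to X$ be unit speed timelike maximizers on bounded open intervals. There is a countable set $N\subseteq I$ with the following property. Let $s\in I\setminus N$, and let $\gamma$ be a null maximizer from $\sigma(s)$ to a point of $\rho$ which is the only causal curve between its endpoints. Then $\lambda^-$ and $\lambda^+$ are equivalent on $\gamma$.*

By Corollary 3.4 and its dual, the uniqueness assumption on $\gamma$ holds whenever $\gamma$ can be prolonged as a null maximizer in one direction.

**Proof:** On the open set of those $s$ for which $\sigma(s)$ lies in the timelike past of some point of $\rho$, put

$$A(s):=\inf\{r\in I':\sigma(s)\ll\rho(r)\}.$$

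Let $N$ be the set of points at which $A(s)-\mu s$ has a strict local maximum for some rational $\mu$. Any real function has only countably many strict local maxima, so $N$ is countable.

Let $\gamma$ be as in the statement, and suppose that $\lambda^-$ and $\lambda^+$ are not equivalent on it. After shifting the parameters, $\gamma$ runs from $x=\sigma(0)$ to $y=\rho(0)$, and $A(0)=0$. We show that $0\in N$.

We work in a diamond containing $\gamma$ and put $F(s,r):=\Phi(\sigma(s),\rho(r))$, $a:=\ell^-(y)$ and $b:=\ell^+(x)$. By Lemma 3.2, $a,b>0$, and

$$F(s,0)\ge a|s|\quad(s<0),\qquad F(0,r)\ge br\quad(r>0).$$

By Proposition 4.1 and its dual, $\ell^-$ and $-\ell^+$ represent $\lambda^-$ and $\lambda^+$ on all of $\gamma$. Let $m\in\gamma$ be the midpoint with respect to $\lambda^+$. Since $\ell^-$ is a convex, non-affine function of $\lambda^+$, we have $2\ell^-(m)<a$.

*Signals sent earlier.* Let $0<\mu<a/b$, and choose $\delta>0$ with $\mu F(0,\delta)/\delta<a$. For small $s<0$, convexity in $r$ gives

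$$F(s,\mu s)\ge F(s,0)-\mu|s|\,\frac{F(s,\delta)}{\delta}\ge|s|\Bigl(a-\mu\frac{F(s,\delta)}{\delta}\Bigr)>0 .$$

Hence $A(s)\le\mu s$.

*Signals sent later.* Let $\mu>2\ell^-(m)/b$, and choose $\delta>0$ with $2\Phi(\sigma(-\delta),m)/\delta<b\mu$. For $s>0$ let $\eta_s\colon[0,1]\to X$ be a segment from $x$ to $\rho(\mu s)$, of speed $L_s$. As $s\searrow0$, we have $L_s\to0$, and $\eta_s(\frac12)\to m$ by the dual of Proposition 4.1. Lemma 2.5 gives

$$\frac{F(0,\mu s)-F(s,\mu s)}{s}\le\frac{\sinh kL_s}{\sinh(kL_s/2)}\cdot\frac{\Phi(\sigma(-\delta),\eta_s(\frac12))}{\delta}.$$

For small $s$ the right-hand side is less than $b\mu$, while $F(0,\mu s)/s\ge b\mu$. So $F(s,\mu s)>0$, and again $A(s)\le\mu s$.

Now choose a rational $\mu$ with $2\ell^-(m)/b<\mu<a/b$. Apply the first step to a slightly larger value and the second step to a slightly smaller one. This gives $A(s)<\mu s$ for all small $s\ne0$. Thus $0\in N$. ∎

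## 5 A Penrose-type singularity theorem

We control null generators by approximating them with timelike maximizers from the trapped set. For smooth spacetimes this strategy is carried out in [BGHG26, Sec. 3]. The results above make it available in the synthetic setting.

Let $S\subseteq X$ be non-empty, compact and acausal. An *$S$-segment* is a timelike segment $\eta\colon[0,1]\to X$ with $\eta(0)\in S$ and $\tau(\eta(0),\eta(1))=\max_{x'\in S}\tau(x',\eta(1))$. For $x'\in S$ we put

$$D_{x'}(t):=\tau(\eta(0),\eta(t))^2-\tau(x',\eta(t))^2 .$$

By the reverse triangle inequality, $D_{x'}\ge0$.

**Definition 5.1 (Trapped sets).** The *least expansion* of $S$ along $\eta$ is

$$\theta(\eta):=\liminf_{t\searrow0}\ \liminf_{x'\to\eta(0)}\ \frac{D_{x'}(2t)-D_{x'}(t)}{t\,D_{x'}(t)}.$$

Here $x'$ ranges over the points of $S$ with $D_{x'}(t)>0$, and the inner limit is $+\infty$ if these do not accumulate at $\eta(0)$.

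We call $S$ *future trapped* if for each $x\in S$ there are $p\ll x$ and $\kappa>0$ such that every $S$-segment starting sufficiently close to $x$ satisfies

$$\theta(\eta)\le-\kappa\,\frac{d}{dt}\Big|_{0+}\tau(p,\eta(t)).\tag{5.1}$$

**Remark 5.2 (Smooth trapped surfaces).** Let $S$ be a closed acausal spacelike submanifold of codimension two in a smooth spacetime of signature $(-+\dots+)$, with second fundamental form $\mathrm{II}$. Then $v=\eta'(0)$ is normal to $S$. For $x'\in S$ at distance $h$ from $\eta(0)$ in the unit direction $e$, and for small fixed $t$, Taylor expansion gives

$$D_{x'}(t)=h^2\bigl(1-t\,g(\mathrm{II}(e,e),v)+O(t^2)\bigr)+O(h^3).$$

Hence $\theta(\eta)=\min_e\bigl(-g(\mathrm{II}(e,e),v)\bigr)\le-g(H,v)$, where $H$ is the mean curvature vector. If $H$ is past directed timelike, then $g(H,v)$ locally dominates a positive multiple of $d\tau(p,\cdot)(v)$, for $p$ close to $x$ and all future directed causal $v$. So a classical trapped surface is future trapped in our sense.

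**Lemma 5.3 (Focusing).** *An $S$-segment of speed $L$ in a diamond satisfies $\theta(\eta)\ge-kL\coth kL$.*

**Proof:** Fix a small $t>0$, and let $x'\in S$ be so close to $\eta(0)$ that it lies in the diamond and $x'\ll\eta(t)$. Put $G(s):=\cosh kLs-\cosh k\tau(x',\eta(s))$. The first term satisfies (1.3) with equality, and $G(1)\ge0$. So (1.3) on $[t,1]$ gives

$$G(2t)\ge\frac{\sinh kL(1-2t)}{\sinh kL(1-t)}\,G(t).$$

For $s\in\{t,2t\}$, the mean value theorem shows that $G(s)$ equals $D_{x'}(s)$ times a factor which, as $x'\to\eta(0)$, tends to

$$\frac{k\sinh kLs}{2Ls}=\frac{k^2}{2}\bigl(1+O(t^2)\bigr).$$

Hence $\liminf_{x'\to\eta(0)}D_{x'}(2t)/D_{x'}(t)\ge1-t\,kL\coth kL-O(t^2)$. ∎

The set $E^+(S):=J^+(S)\setminus I^+(S)$ is closed and achronal. So every causal curve in it is a null geodesic.

**Proposition 5.4 (Generators have finite affine length).** *Let $S$ be future trapped, and let $\gamma\colon[0,b)\to E^+(S)$ be a causal curve with $x:=\gamma(0)\in S$, where $b\le\infty$. Then $\lambda^+$ is bounded on $\gamma$.*

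**Proof:** Take $p$ and $\kappa$ as in Definition 5.1. Fix a diamond containing $p$ and $x$, with functions $\varphi_0$ and $\Phi_0$. In it choose $p\ll p'\ll x\ll q'\ll q$, and let $\Lambda$ be the constant of Corollary 2.3 for $C=J(p',q')$. Fix a point $z\ne x$ of $\gamma$ in $I(p',q')$.

Let $y\in\gamma$ be any point after $z$, and let $y'\in\gamma$ lie after $y$. Choose $y_n\gg y$ with $y_n\to y$, and $S$-segments $\eta_n$ from points $x_n\in S$ to $y_n$. Their speeds $L_n$ tend to $0$, because $y\notin I^+(S)$. Passing to a subsequence, $x_n\to\tilde x\in S$ with $\tilde x\le y$. Since $\tau(x,y')=\tau(\tilde x,y')=0$, the dual of Theorem 3.3 shows that $x$ and $\tilde x$ are causally related. As $S$ is acausal, $\tilde x=x$. By Proposition 2.4 and Corollary 3.4, a further subsequence of $(\eta_n)$ converges uniformly to a parametrization $\eta\colon[0,1]\to\gamma[x,y]$.

For large $n$ the $\eta_n$ lie in a fixed diamond containing $x$ and $y$. Its constant $k$ depends on $y$, but $kL_n\coth kL_n\to1$ in any case. So Lemma 5.3 and (5.1) give

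$$\limsup_{n\to\infty}\ \frac{d}{dt}\Big|_{0+}\tau(p,\eta_n(t))\le\frac1\kappa .$$

Let $\eta(t_z)=z$. For large $n$ we have $\eta_n([0,t_z])\subseteq C$. Applying Corollary 2.3 and passing to the limit, we obtain

$$0<\Phi_0(p,z)-\Phi_0(p,x)\le\frac{\Lambda\,\varphi_0'(\tau(p,x))}{\kappa}\;t_z .$$

Thus $t_z\ge c$ for a constant $c>0$ which does not depend on $y$. By Theorem 4.2, $\lambda^+\circ\eta$ is concave. Therefore

$$\lambda^+(y)-\lambda^+(x)\le\frac{\lambda^+(z)-\lambda^+(x)}{c}.\qquad∎$$

Recall that a *Cauchy time function* is a continuous function which is strictly increasing along causal curves and maps every doubly inextendible one onto $\mathbb R$. In particular, it is unbounded above along every future inextendible causal curve.

**Theorem 5.5 (Penrose-type singularity theorem).** *Suppose that $(X,d)$ is proper and that $X$ has a Cauchy time function $T$ with connected, non-compact level sets. If $S\subseteq X$ is future trapped, then there is a future inextendible null geodesic starting on $S$ which is not future complete.*

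**Proof:** We use the limit curve theorem [KS18, Thm. 3.14] in the following form. If $y_n\in J^+(S)$ and $d(S,y_n)\to\infty$, then causal curves from $S$ to $y_n$ subconverge locally uniformly to a future inextendible causal curve starting on $S$.

It follows that $J^+(S)\cap\{T\le c\}$ is bounded, and hence compact, for every $c$. Every point has a non-empty timelike future, so $T$ has no maximum on $J^+(S)$. Thus $T$ is unbounded on $J^+(S)$.

For $c>\max_ST$, the set $J^+(S)\cap\{T=c\}$ is therefore non-empty and compact. It cannot be open in the connected, non-compact level set $\{T=c\}$. So it is not contained in $I^+(S)$, that is, it meets $E^+(S)$. Hence $E^+(S)$ is unbounded.

Causal curves from $S$ to points of $E^+(S)$ stay in $E^+(S)$. The limit curve theorem thus yields a future inextendible causal curve in $E^+(S)$ starting on $S$. By Proposition 5.4, $\lambda^+$ is bounded on it. ∎

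## Conclusion

Under a local lower bound on timelike curvature, the time separation alone determines the affine structure of null geodesics, up to the choice between approaching them from the past and from the future. This gives a canonical parametrization of the generators of any achronal boundary, an intrinsic notion of null completeness, and a singularity theorem.

Two limitations should be noted. First, a lower bound on timelike sectional curvature is considerably stronger than the null energy condition, so Theorem 5.5 does not contain the results of [CMM25]. Its advantage is that it needs neither a manifold structure nor additional data. Second, we have shown that $\lambda^+$ is bounded along the generators issuing from a trapped set, but we do not know whether the same is true of $\lambda^-$. It would also be interesting to know whether synthetic timelike Ricci bounds yield limit parameters on almost every null geodesic.
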